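\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fA}{\mathfrak A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\cN}{\mathcal N}
\newcommand{\sfG}{\mathsf G}
\newcommand{\ii}{\mathrm i}
\newcommand{\red}{\mathrm{red}}
\newcommand{\lin}{\mathrm{lin}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thrm]{Definition}
\newtheorem{ass}[thrm]{Assumption}
\newtheorem{rem}[thrm]{Remark}

\title[Non-abelian lattice gauge fields in the continuum limit]
{Strict deformation quantization of non-abelian lattice gauge fields in the continuum limit}
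\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a strict deformation quantization of the continuum limit of Hamiltonian lattice gauge theory, for any compact connected Lie group. The classical algebra consists of functions on a locally compact, infinite-dimensional phase space. The quantum algebra is not of type I, and its compressions to finite graphs are the groupoid C$^*$-algebras of Arici, Stienstra and van Suijlekom. It is preserved by the electric Hamiltonian plus any continuous potential. For finite sums of Wilson loops, this dynamics converges in norm to the classical one. For the usual lattices in two or more dimensions, these results pass to the gauge-reduced system. The main tool is a family of path-ordered exponentials that satisfy exact non-abelian Weyl relations.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
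The lattice regularization of Wilson \cite{wilson}, in the Hamiltonian form given to it by Kogut and Susskind \cite{KS}, turns a gauge field into a mechanical system with finitely many degrees of freedom. On a fixed graph, the quantization of this system is well understood in the framework of C$^*$-algebras \cite{landsman}. The difficulty is to keep the classical theory, the quantum theory and their dynamics together while the graph is refined.

The limit Hilbert space and its Laplacian go back to Ashtekar and Lewandowski \cite{AL} and Baez \cite{baez}. Arici, Stienstra and van Suijlekom \cite{ASvS} attached the C$^*$-algebra of a pair groupoid to each graph, and proved that the direct limit of these algebras is the C$^*$-algebra of the limit groupoid. They proposed to view it as the quantization of an infinite-dimensional phase space, which they left undefined. They also noted that this algebra consists of compact operators, and asked for a time evolution in the continuum limit.

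The closest result since then is due to van Nuland \cite{vN}. For the gauge group $U(1)^n$ he obtained a strict deformation quantization in the continuum limit, invariant under the electric dynamics. He singled out three further problems: non-abelian groups, interacting dynamics, and reduction. Interactions had been treated on a fixed abelian lattice in \cite{vNS}, and on an infinite lattice of fixed spacing in \cite{GR}. Non-abelian inductive limits of another kind, in which the momentum of an edge is carried by one of its pieces, are studied in \cite{ST,BS}. We are not aware of a non-abelian version of van Nuland's theorem.

In this paper we prove such a version for every compact connected Lie group, and we include bounded interactions and reduction. We define a phase space $X$ and a strict deformation quantization of $C_0(X)$ (Theorem \ref{thm:sdq}). The quantum algebra $\fA$ contains no nonzero compact operator, and the direct system of \cite{ASvS} is its system of compressions (Theorem \ref{thm:algebra}). The algebra $\fA$ is stable under the dynamics of any continuous potential. For finite sums of Wilson loops we prove an Egorov theorem, in norm and for all times (Theorem \ref{thm:dynamics}). Finally we quantize the orbit space of the gauge group on the gauge-invariant Hilbert space (Theorem \ref{thm:reduction}). The unbounded magnetic term of continuum Yang--Mills theory is not treated.

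Several ingredients have precedents. Averaging momenta with respect to length is taken from \cite{vN}, and we combine it with parallel transport as in \cite{T1}. An extra coordinate that makes a Hilbert space locally compact is familiar from the work of Higson, Kasparov and Trout \cite{HKT}. Georgescu \cite{Geo} built algebras on Fock space from field operators damped by a heat semigroup. Our path-ordered exponentials resemble continuous matrix product states \cite{VC}, and include the complexified holonomies of \cite{T2}. What makes the construction work is that they are closed under products, adjoints and the electric flow, and obey estimates independent of the graph.

Section \ref{sec:system} sets up the classical and quantum systems. Section \ref{sec:refinements} introduces the path-ordered exponentials and studies them under refinement. Section \ref{sec:limit} contains the main theorems and ends with an outlook.

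\section{The classical and quantum system}\label{sec:system}

\noindent
Let $G$ be a compact connected Lie group of positive dimension. Fix an invariant inner product on $\fg$ and an orthonormal basis $(T_\alpha)$. Representations are by unitary matrices, and $\pi_\alpha:=d\pi(T_\alpha)$.

As in \cite{ASvS}, we fix a direct system $(\Lambda_j)_{j\in I}$ of finite oriented graphs. For $j\le k$, the vertices of $\Lambda_j$ are vertices of $\Lambda_k$, and each edge $e\in\Lambda_j^1$ is an oriented path $f_1\cdots f_n$ in $\Lambda_k$. No edge of $\Lambda_k$ occurs twice in these paths. We write $f_r\subset e$ and $f_r\subset\Lambda_j$, and call the other edges of $\Lambda_k$ \emph{new} for $\Lambda_j$. Edges have lengths $\ell_e>0$ with $\ell_e=\sum_r\ell_{f_r}$; these are the constants $I_e$ of \cite{ASvS}.

\begin{ass}\label{ass:cont}
For every $j$, the mesh $\max\{\ell_f: f\in\Lambda_k^1,\ f\subset\Lambda_j\}$ tends to $0$ as $k$ increases, and some $\Lambda_k$ has an edge that is new for $\Lambda_j$.
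\end{ass}

\noindent
This is assumed throughout. It holds for dyadic cubic lattices that exhaust $\mathbb R^d$, for those that fill a cube of dimension $d\ge2$, and for the net of all lattices used in \cite{vN}.

\subsection{The classical system}
Let $K_j=G^{\Lambda_j^1}$, and let $L_e^\alpha$ be the left-invariant vector field $T_\alpha$ in the variable $a_e$. The corresponding momenta $E_e^\alpha$ identify $T^*K_j$ with $K_j\times\fg^{\Lambda^1_j}$. Our sign convention is $\{E_e^\alpha,u\}=L_e^\alpha u$ for functions $u$ on $K_j$. The electric energy is $h_j=\frac12\sum_e\ell_e|E_e|^2$. We map $T^*K_k$ to $T^*K_j$ by
\begin{equation}\label{eq:coarse}
a_e=a_{f_1}\cdots a_{f_n},\qquad
E_e=\sum_{r=1}^n\frac{\ell_{f_r}}{\ell_e}\Ad(a_{f_{r+1}}\cdots a_{f_n})^{-1}E_{f_r}.
\end{equation}
These maps form an inverse system, and $h_j\le h_k$ by Cauchy--Schwarz. Put $K_\infty=\varprojlim K_j$.

\begin{defi}
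The \emph{phase space} is $X=\varprojlim X_j$, where
\[
X_j=\{(a,E,h)\in T^*K_j\times\mathbb R: h_j(E)\le h\}
\]
and the connecting maps are \eqref{eq:coarse} together with the identity on $h$. A point $x\in X$ has \emph{level} $j$ if $h(x)=h_j(x)$.
\end{defi}

\noindent
Thus $h$ is the total electric energy, including any part that no finite graph detects. The sets $\{h\le T\}$ are compact, so $X$ is locally compact and Hausdorff. By the equality case of Cauchy--Schwarz, a point of level $j$ has level $k$ for all $k\ge j$, and satisfies
\begin{equation}\label{eq:lift}
E_{f_r}=\Ad(a_{f_{r+1}}\cdots a_{f_n})E_e,\qquad E_f=0\ \text{ if $f$ is new for $\Lambda_j$}.
\end{equation}
Conversely, \eqref{eq:lift} lifts every point of $T^*K_j$ to a point of level $j$.

\begin{lem}\label{lem:dense}
The points of finite level are dense in $X$.
\end{lem}
\begin{proof}
Given $x$ and $j$, choose $\Lambda_k$ with an edge $f$ that is new for $\Lambda_j$. In the image of $x$ in $T^*K_k$, increase $|E_f|$ until $h_k=h(x)$, and lift the result to a point of level $k$. It has the same image in $X_j$ as $x$.
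\end{proof}

\noindent
The compact gauge group $\cG=\varprojlim G^{\Lambda_j^0}$ acts continuously on $X$ by $a_e\mapsto g_{s(e)}a_eg_{t(e)}^{-1}$ and $E_e\mapsto\Ad(g_{t(e)})E_e$, fixing $h$.

\subsection{The quantum system}
The spaces $\cH_j=L^2(K_j)$ have direct limit $\cH=L^2(K_\infty)$, on which $\cG$ acts unitarily. Let $p_j$ be the projection onto $\cH_j$. For the pair groupoids $\sfG_j=K_j\times K_j$, the main theorem of \cite{ASvS} states that
\begin{equation}\label{eq:ASvS}
C^*(\sfG_\infty)\simeq B_0(\cH)\simeq\varinjlim B_0(\cH_j)\simeq\varinjlim C^*(\sfG_j).
\end{equation}
Here $B_0$ denotes the compact operators, and the connecting maps are extension by zero.

Let $\cO_j$ be the algebra of matrix coefficients of $K_j$, and $\cO=\bigcup_j\cO_j$. For $f\in\Lambda_l^1$ we have the operators $\hat E_f^\alpha=-\ii\hbar L_f^\alpha$ and $\Delta_f=\sum_\alpha(L_f^\alpha)^2$ on $\cO_l$. The operators
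\[
H=-\tfrac12\sum_{f\in\Lambda_l^1}\ell_f\Delta_f,\qquad H_e=-\tfrac12\sum_{f\subset e}\ell_f\Delta_f
\]
are compatible with refinement, by bi-invariance of the Laplacian and additivity of lengths. They are positive and simultaneously diagonalizable on $\cO$, and we identify them with their self-adjoint closures. The kernel of $H$ consists of the constants. We write $H_\hbar=\hbar^2H$.

\begin{defi}[cf.\ {\cite[II.1.1]{landsman}}]
Let $\cP$ be a Poisson algebra that is a dense $*$-subalgebra of a commutative C$^*$-algebra. A \emph{strict deformation quantization} of $\cP$ is a family of injective, linear, $*$-preserving maps $Q_\hbar\colon\cP\to\fA_\hbar$, $0<\hbar\le1$, onto dense subalgebras of C$^*$-algebras, such that for all $F,F'\in\cP$:
\begin{enumerate}[(1)]
\item $\|Q_\hbar(F)\|$ is continuous in $\hbar$ and tends to $\|F\|_\infty$ as $\hbar\to0$;
\item $\|Q_\hbar(F)Q_\hbar(F')-Q_\hbar(FF')\|\to0$;
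\item $\|\frac{\ii}{\hbar}[Q_\hbar(F),Q_\hbar(F')]-Q_\hbar(\{F,F'\})\|\to0$.
\end{enumerate}
\end{defi}

\begin{rem}
When an edge $f$ is added, the connecting map in \eqref{eq:ASvS} is $T\mapsto T\otimes p$, with $p$ the projection onto the constants. The commutator of $T\otimes p$ with a function $u(a_f)$ has norm $\|T\|\,\|[p,u]\|$, whatever $\hbar$ is. So these maps do not preserve asymptotic commutativity with the holonomies, and we shall extend observables to finer graphs in another way.
\end{rem}

\section{Refinements of the observables}\label{sec:refinements}

\subsection{Path-ordered exponentials}
A \emph{label} is a triple $\theta=(\pi,B,C)$. Here $\pi\colon G\to U(n)$ is a representation, $C\in M_n(\mathbb C)$ commutes with $\pi(G)$, and $B\colon\fg\to M_n(\mathbb C)$ is linear with $\pi(g)B(\xi)\pi(g)^{-1}=B(\Ad(g)\xi)$. Put $B_\alpha=B(T_\alpha)$. For $f\in\Lambda_l^1$, and for an edge $e=f_1\cdots f_m$ of a coarser graph, define
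\begin{equation}\label{eq:W}
\begin{aligned}
U_f^\hbar(\theta)&=\pi(a_f)\exp\Big(\ell_f\Big(C+\sum_\alpha B_\alpha\big(\hat E_f^\alpha-\tfrac{\ii\hbar}2\pi_\alpha\big)\Big)\Big),\\
W_e^{\hbar,l}(\theta)&=U_{f_1}^\hbar(\theta)\cdots U_{f_m}^\hbar(\theta).
\end{aligned}
\end{equation}
These are matrices of operators on $\cO_l$. The exponential makes sense because the $\hat E_f^\alpha$ act locally finitely. For $\hbar=0$ we read $\hat E$ as $E$, and obtain matrices of functions on $X$. One may think of $W_e$ as the path-ordered exponential of $d\pi(A)+B(E)+C$, where $A$ is the connection.

For two labels, let
\[
\theta\star_\hbar\theta'=\Big(\pi\otimes\pi',\ B\otimes1+1\otimes B',\
C\otimes1+1\otimes C'-\tfrac{\ii\hbar}2\sum_\alpha(B_\alpha\otimes\pi'_\alpha-\pi_\alpha\otimes B'_\alpha)\Big).
\]
Let $\bar\theta$ be the entrywise complex conjugate of $\theta$.

\begin{prop}\label{prop:weyl}
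For $\hbar>0$, the $W_e^{\hbar,l}(\theta)$ are the restrictions to $\cO_l$ of a single matrix $W_e^\hbar(\theta)$ of operators on $\cO$. Moreover:
\begin{enumerate}[(1)]
\item $W_e^\hbar(\theta)\otimes W_e^\hbar(\theta')=W_e^\hbar(\theta\star_\hbar\theta')$, where entries are multiplied in the order shown;
\item the adjoint of each entry of $W_e^\hbar(\theta)$ extends the same entry of $W_e^\hbar(\bar\theta)$;
\item $e^{zH_\hbar}W_e^\hbar(\pi,B,C)e^{-zH_\hbar}=W_e^\hbar(\pi,B-\ii\hbar z\,d\pi,C)$ for $z\in\mathbb C$;
\item conjugation by $\psi\mapsto\psi\circ g$ sends $W_e^\hbar(\theta)$ to $\pi(g_{s(e)})W_e^\hbar(\theta)\pi(g_{t(e)})^{-1}$.
\end{enumerate}
The analogues of (1), (2) and (4) hold for $W_e^{0,l}$.
\end{prop}

\begin{proof}
Let $\rho$ be a representation. Since $L^\alpha\rho=\rho\,\rho_\alpha$, applying the entries of $U_f^\hbar(\theta)$ to the entries of $\rho(a_f)$ gives the matrix
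\begin{equation}\label{eq:M}
(\pi\otimes\rho)(a_f)\,e^{\ell_fM_{\theta,\rho}},\qquad
M_{\theta,\rho}=C-\ii\hbar\sum_\alpha B_\alpha(\tfrac12\pi_\alpha+\rho_\alpha).
\end{equation}
Here each matrix acts on its own tensor factor. The matrix $M=M_{\theta,\rho}$ commutes with $(\pi\otimes\rho)(G)$, so
\[
(\pi\otimes\rho)(a_1)e^{\ell_1M}(\pi\otimes\rho)(a_2)e^{\ell_2M}=(\pi\otimes\rho)(a_1a_2)e^{(\ell_1+\ell_2)M}.
\]
This proves compatibility with subdivision. New edges play no role. Entries belonging to different edges of $\Lambda_l$ commute, so it suffices to prove (1)--(4) for $U_f^\hbar$.

(1) Applying \eqref{eq:M} twice gives $(\pi\otimes\pi'\otimes\rho)(a_f)e^{\ell_fM_{\theta,\pi'\otimes\rho}}e^{\ell_fM_{\theta',\rho}}$. The two exponents commute, because $M_{\theta',\rho}$ commutes with $\pi'_\alpha+\rho_\alpha$. Their sum is $\ell_fM_{\theta\star_\hbar\theta',\rho}$.

(2) Let $\sigma$ be another representation, and $P=\int_G\bar\sigma\otimes\pi\otimes\rho$. The numbers $\langle\sigma_{rs},U_f^\hbar(\theta)_{mn}\rho_{pq}\rangle$ are the entries of $Pe^{\ell_fM_{\theta,\rho}}$. Both $M_{\theta,\rho}$ and $\overline{M_{\bar\theta,\sigma}}$ commute with $P$. They agree on its range, where $\bar\sigma_\alpha+\pi_\alpha+\rho_\alpha=0$. Replace the first by the second and take complex conjugates.

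(3) The Casimir operators of $\rho$ and of $\pi\otimes\rho$ commute with $M_{\theta,\rho}$. Conjugation therefore adds $-z\hbar^2\sum_\alpha\pi_\alpha(\frac12\pi_\alpha+\rho_\alpha)$ to $M_{\theta,\rho}$.

(4) Conjugation transforms $a_f$ and $\hat E_f$ by the classical formulas, and $B$ is equivariant. The statements for $\hbar=0$ are immediate.
\end{proof}

\noindent
For an example, take $\pi=\Ad\oplus1$ on $\fg_{\mathbb C}\oplus\mathbb C$, with $B(\xi)(\eta,z)=(0,\langle\xi,\eta\rangle)$ and $C=0$. The off-diagonal block of $W_e^\hbar$ is $\ell_e\hat E_e$, where $\hat E_e$ is now defined on all of $\cO$ by putting hats on the second formula in \eqref{eq:coarse}. Pointwise Cauchy--Schwarz gives
\begin{equation}\label{eq:energy}
\tfrac12\sum_{e\in\Lambda_j^1}\sum_\alpha\ell_e\|\hat E_e^\alpha\psi\|^2\le\langle\psi,H_\hbar\psi\rangle\qquad(\psi\in\cO).
\end{equation}

\subsection{Estimates}
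Fix a graph $\Lambda_j$ of total length $L$, and labels $\theta=(\theta_e)_{e\in\Lambda_j^1}$. Put $W^\hbar(\theta)=\bigotimes_eW_e^\hbar(\theta_e)$. An edge $f\subset e$ inherits the label $\theta_e$. Write $\lambda\theta=(\pi,\lambda B,\lambda C)$ and $Y_f=\ell_f+\hbar^2H_f$.

The next two lemmas hold for $0\le\hbar\le1$. For $\hbar=0$ they concern the functions $W^{0,l}$, with $-\hbar^2\Delta_f$ read as $|E_f|^2$ for $f\in\Lambda_l^1$, and $H_\hbar$ read as $h$. No constant depends on $\hbar$ or $l$.

\begin{lem}\label{lem:bound}
For fixed representations and $(B,C)$ in a bounded set, there is $\kappa$ such that
\[
\big\|W_f^\hbar(\lambda\theta)e^{-\kappa|\lambda|\sqrt{\ell_fY_f}}\big\|\le1,\qquad
\big\|W^\hbar(\theta)e^{-\kappa\sqrt{L(L+H_\hbar)}}\big\|\le1
\]
for all $\lambda\in\mathbb C$ and all edges $f\subset\Lambda_j$ of finer graphs. Hence, for $s>0$, the map $(B,C)\mapsto W^\hbar(\theta)e^{-sH_\hbar}$ is entire in norm, and bounded on bounded sets uniformly in $\hbar$.
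\end{lem}

\begin{proof}
Work on $\cO_l$. For $f'\in\Lambda_l^1$ put $m_{f'}=(1-\frac12\hbar^2\Delta_{f'})^{1/2}$. The exponent in $U_{f'}^\hbar(\lambda\theta)$ commutes with $m_{f'}$, and its norm on each eigenspace is at most $\kappa|\lambda|\ell_{f'}m_{f'}$. So $U_{f'}^\hbar(\lambda\theta)e^{-\kappa|\lambda|\ell_{f'}m_{f'}}$ is a contraction. As $m_{f'}$ commutes with the factors belonging to other edges, we can multiply these contractions. Cauchy--Schwarz gives $\sum_{f'\subset f}\ell_{f'}m_{f'}\le\sqrt{\ell_fY_f}$, and the sum over all $f'\subset\Lambda_j$ is at most $\sqrt{L(L+H_\hbar)}$. The last claim follows because matrix elements between vectors of $\cO$ are entire.
\end{proof}

\noindent
By equivariance of $B$, the Taylor polynomial of degree one of $\lambda\mapsto W_f^\hbar(\lambda\theta)$, evaluated at $\lambda=1$, is
\[
W_f^{\hbar,\lin}=\pi(a_f)\Big(1+\ell_f\Big(C+\sum_\alpha B_\alpha(\hat E_f^\alpha-\tfrac{\ii\hbar}2\pi_\alpha)\Big)\Big).
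\]
It is independent of $l$ even for $\hbar=0$, by \eqref{eq:coarse}. For $k\ge j$, write $W^\hbar(\theta)$ as an ordered product of the $W_f^\hbar$ with $f\in\Lambda_k^1$, $f\subset\Lambda_j$. Let $W_{[k]}^\hbar$ be the same product of the $W_f^{\hbar,\lin}$.

\begin{lem}\label{lem:approx}
For $s>0$ we have $\lim_k\|(W^\hbar(\theta)-W_{[k]}^\hbar)e^{-sH_\hbar}\|=0$, uniformly in $\hbar$ and, for $\hbar=0$, in $l\ge k$.
\end{lem}

\begin{proof}
Let $\mu\le\frac14$ be the mesh of $\Lambda_k$ on $\Lambda_j$, let $R\ge1$, and put $D_f=W_f^\hbar-W_f^{\hbar,\lin}$. Cauchy's estimates on the disc $|\lambda|\le R\ell_f^{-1/2}$ and Lemma \ref{lem:bound} give
\begin{equation}\label{eq:D}
\|D_fe^{-\kappa R\sqrt{Y_f}}\|\le2\ell_fR^{-2}.
\end{equation}
Lemma \ref{lem:bound} also gives $\|W_f^\hbar e^{-sY_f/2}\|\le e^{\kappa^2\ell_f/2s}$. Together with \eqref{eq:D} for $R=1$, this bounds both $\|W_f^\hbar e^{-sY_f/2}\|$ and $\|W_f^{\hbar,\lin}e^{-sY_f/2}\|$ by $e^{c\ell_f}$, where $c=c(\kappa,s)$.

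Put $Y=\sum_fY_f\le L+H_\hbar$. Since $Y_f$ commutes with the factors belonging to other edges, telescoping the two products gives
\[
\|(W^\hbar(\theta)-W^\hbar_{[k]})\psi\|\le2e^{cL}R^{-2}\sum_f\ell_f\|e^{\kappa R\sqrt{Y_f}}\psi'\|,\qquad\psi'=e^{sY/2}\psi.
\]
Now $e^{\kappa R\sqrt{Y_f}}\le1+\kappa R\sqrt{Y_f}\,e^{\kappa R\sqrt Y}$ and $\sum_f\ell_f^2\le L\mu$. By Cauchy--Schwarz, the sum is at most
\[
L\|\psi'\|+\kappa R\sqrt{L\mu}\,\|\sqrt Ye^{\kappa R\sqrt Y}\psi'\|.
\]
The norm in the statement is thus at most $c'R^{-2}+c_R\sqrt\mu$, with $c'$ independent of $R$. Let $\mu\to0$ and then $R\to\infty$.
\end{proof}

\noindent
In particular, $W^{0,l}(\theta)e^{-sh}$ is a Cauchy net of matrices over $C_0(X)$. We define $W^0(\theta)=\lim_lW^{0,l}(\theta)$, and $W_e^0$ likewise. The limits are continuous and do not depend on the coordinate $h$. By \eqref{eq:lift}, $W^0=W^{0,l}$ at points of level $l\ge j$.

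\subsection{Symbols}
Let $\cW_j$ be the set of functions $\varphi(W^0(\theta))$, where $\theta$ is a family of labels on $\Lambda_j$ and $\varphi$ is a linear functional on matrices. Put $\cW=\bigcup_j\cW_j$. We want to define
\[
\Op_\hbar\big(\varphi(W^0(\theta))\big)=\varphi(W^\hbar(\theta)).
\]
A function has many such presentations, so this requires an argument.

\begin{prop}\label{prop:Op}
The set $\cW$ is a $*$-algebra containing $\cO$ and the $E_e^\alpha$. For $\hbar>0$, the map $\Op_\hbar$ is well defined, linear and injective.
\end{prop}

\begin{proof}
We have $W_e=W_{f_1}\cdots W_{f_m}$ for all $\hbar\ge0$, and direct sums of labels give direct sums of matrices. So finitely many presentations can be rewritten with a common graph and common labels, without changing the functions or the operators. The first claim now follows from Proposition \ref{prop:weyl} and the example after it. For the second, we must show that $\varphi(W^0(\theta))=0$ if and only if $\varphi(W^\hbar(\theta))=0$.

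Call $W^0(x)$, and the matrices $(W^\hbar\psi)(a)$ obtained by applying the entries of $W^\hbar$ to $\psi\in\cO$, the \emph{values} of $W^0$ and $W^\hbar$. We show that the span of the values is independent of $\hbar\ge0$. This span is the tensor product of the spans for the individual edges, so consider one edge $e$ with label $(\pi,B,C)$.

Let $\cN$ be the smallest algebra of matrices that contains $\pi(G)$ and $B(\fg)$ and is stable under $[C,\cdot\,]$. We claim that the span is $\cN e^{\ell_eC}$. If $N$ has entries in $\cN$, the Dyson series shows that $e^{y(C+N)}$ has entries in $\cN e^{yC}$. By \eqref{eq:W} and \eqref{eq:M}, all values therefore lie in $\cN e^{\ell_eC}$.

For the converse, put $C_\hbar=C-\frac{\ii\hbar}2\sum_\alpha B_\alpha\pi_\alpha$. Replacing $C$ by $C_\hbar$ changes neither $\cN$ nor $\cN e^{\ell_eC}$. The span of the values of $U_f^\hbar$ contains $\pi(g)e^{\ell_fC_\hbar}$ for all $g$. For each $\alpha$, it also contains a matrix $B_\alpha+O(\ell_f)$. For $\hbar=0$, differentiate in $E_f^\alpha$ at $a_f=1$, $E_f=0$. For $\hbar>0$, take $\rho$ with $1$ and the $\rho_\beta$ linearly independent, set $a_f=1$ in \eqref{eq:M}, and apply the functional dual to $\rho_\alpha$ to the second factor.

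Multiply such matrices along a subdivision of $e$, using the second kind on $m$ of the edges, and let the mesh tend to $0$. The span then contains
\[
\pi(g)B_{\alpha_1}(y_1)\cdots B_{\alpha_m}(y_m)e^{\ell_eC_\hbar},\qquad
B_\alpha(y)=e^{yC_\hbar}B_\alpha e^{-yC_\hbar},
\]
whenever $0<y_1<\dots<y_m<\ell_e$. By analyticity it contains these matrices for all real $y_1,\dots,y_m$, and they span $\cN e^{\ell_eC_\hbar}$.
\end{proof}

\noindent
Two further operations will be needed. First, the derivative of $W_e^\hbar(\pi,B,C)$ in a direction $(B',C')$ is the upper right block of $W_e^\hbar$ for the label
\[
\Big(\pi\oplus\pi,\begin{pmatrix}B&B'\\0&B\end{pmatrix},\begin{pmatrix}C&C'\\0&C\end{pmatrix}\Big).
\]
So differentiation with respect to labels preserves $\cW_j$ and commutes with $\Op_\hbar$. In particular, if $w=\varphi(W^0(\theta))$ and $w_k=\varphi(W^0_{[k]})$, then $\Op_\hbar(w_k)=\varphi(W^\hbar_{[k]})$.

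Second, let $\tau_z$ replace $B$ by $B+z\,d\pi$ in every label. By Propositions \ref{prop:weyl} and \ref{prop:Op}, this is a well-defined linear bijection of $\cW$, and
\begin{equation}\label{eq:tau}
e^{zH_\hbar}\Op_\hbar(w)e^{-zH_\hbar}=\Op_\hbar(\tau_{-\ii\hbar z}w).
\end{equation}
We write $\dot w=\frac d{dz}\tau_zw|_{z=0}$.

\section{The continuum limit}\label{sec:limit}

\subsection{Quantization}
Let $\cP_j$ be the span of the functions $we^{-sh}$ with $w\in\cW_j$ and $s>0$, and let $\cP=\bigcup_j\cP_j$. By Lemma \ref{lem:bound} and Stone--Weierstrass, $\cP$ is a dense $*$-subalgebra of $C_0(X)$. For fixed $(a,E)$ the coordinate $h$ ranges over a half-line, so the sum over $s$ is direct. We may therefore define
\begin{equation}\label{eq:Q}
Q_\hbar(we^{-sh})=e^{-sH_\hbar/2}\Op_\hbar(w)e^{-sH_\hbar/2}=\Op_\hbar(\tau_{\ii\hbar s/2}w)e^{-sH_\hbar}.
\end{equation}
This operator is bounded by Lemma \ref{lem:bound}. On points of level $j$, a function $F\in\cP_j$ or $F\in\cW_j$ factors through a smooth function $F^j$ on $T^*K_j$.

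Let $F=we^{-sh}$ and $F'=w'e^{-s'h}$. By \eqref{eq:tau} and Proposition \ref{prop:weyl}(1), we have $Q_\hbar(F)Q_\hbar(F')=Q_\hbar(F\star_\hbar F')$, where
\begin{equation}\label{eq:star}
F\star_\hbar F'=\big(\tau_{-\ii\hbar s'/2}w\ \star_\hbar\ \tau_{\ii\hbar s/2}w'\big)e^{-(s+s')h}
\end{equation}
and symbols are multiplied by multiplying their labels. The right side is presented by a fixed functional and by labels that are polynomial in $\hbar$. Let $c(F,F')\in\cP$ be its derivative at $\hbar=0$. Lemma \ref{lem:bound} and Cauchy's estimates give, in operator norm,
\begin{equation}\label{eq:expansion}
Q_\hbar(F)Q_\hbar(F')=Q_\hbar(FF')+\hbar\,Q_\hbar(c(F,F'))+O(\hbar^2).
\end{equation}
This remains valid if one of $s,s'$ is zero. In the same way,
\begin{equation}\label{eq:left}
Q_\hbar(we^{-sh})=\Op_\hbar(w)e^{-sH_\hbar}+O(\hbar).
\end{equation}
Define $\{F,F'\}=\ii\big(c(F,F')-c(F',F)\big)$.

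\begin{lem}\label{lem:bracket}
For $F,F'\in\cP_j$, the function $\{F,F'\}^j$ is the canonical bracket of $F^j$ and $F'^j$. In particular, $\cP$ is a Poisson algebra.
\end{lem}

\begin{proof}
Consider $w,w'\in\cW_j$ first. Scale their labels by $\lambda$ and expand in $\lambda$. On $\cO_j$, every Taylor coefficient of $W^\hbar$ is a polynomial in $\hbar$ and the $\hat E_e^\alpha$ with coefficients in $\cO_j$. Its semiclassical principal symbol is the corresponding coefficient of $W^{0,j}$. For such differential operators, $\frac\ii\hbar[\cdot,\cdot]$ has the canonical bracket as principal symbol. Compare coefficients in Proposition \ref{prop:weyl}(1) and sum the resulting entire series at $\lambda=1$. This proves the claim for $w,w'$.

The flow of $h_j$ sends $a_e$ to $a_e\exp(t\ell_eE_e)$ and fixes $E_e$. Since $d\pi(E_e)$ commutes with $B(E_e)+C$, it sends $w^j$ to $(\tau_tw)^j$. Thus $\dot w^j=\{h_j,w^j\}$. By \eqref{eq:star},
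\[
\{F,F'\}=\big(\{w,w'\}+s'\dot ww'-sw\dot w'\big)e^{-(s+s')h},
\]
which is the Leibniz rule for the canonical bracket. The Poisson identities on $X$ follow from Lemma \ref{lem:dense}.
\end{proof}

\begin{lem}\label{lem:wkb}
Let $F\in\cP_j$ and $\chi,S\in C^\infty(K_j)$, with $S$ real. Then
\[
\lim_{\hbar\to0}\big\|(Q_\hbar(F)-F^j\circ dS)\,\chi e^{\ii S/\hbar}\big\|=0.
\]
\end{lem}

\begin{proof}
For a polynomial $P$ in the momenta, $P(\hat E)(\chi e^{\ii S/\hbar})=(P(dS)\chi+O(\hbar))e^{\ii S/\hbar}$. For non-real $z$, apply this to $H_\hbar-z$ with amplitude $(h_j\circ dS-z)^{-1}\chi$. It follows that
\[
\phi(H_\hbar)\chi e^{\ii S/\hbar}=\phi(h_j\circ dS)\chi e^{\ii S/\hbar}+o(1)
\]
when $\phi$ is a product of resolvents, and hence for all $\phi\in C_0(\mathbb R)$.

Now use \eqref{eq:left} and expand in $\lambda$ as above. By Lemma \ref{lem:bound} the series converges in norm, uniformly in $\hbar$. On $\cH_j$, each term is a finite sum of operators $\hbar^mu\,P(\hat E)e^{-sH_\hbar}=\hbar^mu\,e^{-sH_\hbar}P(\hat E)$ with $u\in\cO_j$. The two preceding formulas apply to each of these.
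\end{proof}

\noindent
We record one more identity. Let $we^{-sh}\in\cP_k$ and $\psi\in\cO_k$. Let $\chi\in\cO$ depend only on edges that are new for $\Lambda_k$, with $H\chi=\nu\chi$. Then
\begin{equation}\label{eq:new}
Q_\hbar(we^{-sh})(\psi\chi)=e^{-s\hbar^2\nu}\big(Q_\hbar(we^{-sh})\psi\big)\chi.
\end{equation}

\begin{thrm}\label{thm:sdq}
The maps $Q_\hbar$ form a gauge-equivariant strict deformation quantization of $\cP\subset C_0(X)$. The C$^*$-algebra $\fA=\overline{Q_\hbar(\cP)}$ does not depend on $\hbar$.
\end{thrm}

\begin{proof}
Proposition \ref{prop:weyl} and \eqref{eq:star} show that $Q_\hbar$ is $*$-preserving and equivariant, and that its range is an algebra. Conditions (2) and (3) follow from \eqref{eq:expansion}. Since $W^\hbar(\pi,B,C)=W^1(\pi,\hbar B,C)$, the range does not depend on $\hbar$. By Lemma \ref{lem:bound}, $Q_\hbar(F)$ is also norm continuous on $(0,1]$.

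\emph{Injectivity.} Suppose $Q_\hbar(\sum_sw_se^{-sh})=0$. In \eqref{eq:new}, take for $\chi$ the irreducible characters of the holonomy of one new edge. Their eigenvalues $\nu$ are unbounded. So the term with the smallest $s$ annihilates $\psi$, and by induction every term does. Proposition \ref{prop:Op} gives $w_s=0$.

\emph{Lower bound.} Given a point of $T^*K_j$, choose $S$ whose differential passes through it, and let $\chi$ concentrate at its base point. Lemmas \ref{lem:wkb} and \ref{lem:dense} give $\liminf_{\hbar\to0}\|Q_\hbar(F)\|\ge\|F\|_\infty$.

\emph{Upper bound.} Let $\mathcal C$ be the C$^*$-algebra of bounded families $(T_\hbar)$ of operators on $\cH$, modulo those with $\|T_\hbar\|\to0$. Its norm is $\limsup\|T_\hbar\|$. The map $q(F)=[Q_\hbar(F)]$ is a $*$-homomorphism, so $\overline{q(\cP)}$ is commutative. It suffices to show that for each character $\omega$ of this algebra, $\omega\circ q$ is evaluation at a point of $X$.

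Every element of $\cP$ is divisible by some $e^{-sh}$. Hence $\omega(q(e^{-sh}))=e^{-s\eta}$ for some finite $\eta\ge0$. The formula $\tilde\omega(w)=e^{s\eta}\omega(q(we^{-sh}))$ is independent of $s$ and defines a $*$-character of $\cW$. For $u\in\cO$, \eqref{eq:left} gives $|\tilde\omega(u)|\le e^{s\eta}\|u\|_\infty$ for all $s>0$. So $\tilde\omega|_\cO$ is evaluation at some $a\in K_\infty$.

The real numbers $\tilde\omega(E_e^\alpha)$ satisfy \eqref{eq:coarse}, because these relations hold in $\cW$. Apply \eqref{eq:energy} to the vectors $e^{-sH_\hbar}\psi$, pass to $\mathcal C$, and apply $\omega$. This gives $h_j(\tilde\omega(E))\le\eta$ for all $j$. Thus $x=(a,\tilde\omega(E),\eta)$ is a point of $X$.

Each $w_k$ is a polynomial in holonomies and momenta, so $\tilde\omega(w_k)=w_k(x)$. By Lemma \ref{lem:approx} and \eqref{eq:left}, $\tilde\omega(w_k)\to\tilde\omega(w)$ and $w_k(x)\to w(x)$. Therefore $\omega(q(F))=F(x)$ for all $F\in\cP$.
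\end{proof}

\noindent
In particular, $q$ extends to an isometric $*$-homomorphism $C_0(X)\to\mathcal C$.

\subsection{The observable algebra}
The algebra $\fA$ has a description that does not involve labels, and it determines the groupoid algebras in \eqref{eq:ASvS}.

\begin{thrm}\label{thm:algebra}
\begin{enumerate}[(1)]
\item $\fA$ is generated by the operators $ue^{-sH}$ with $u\in C(K_\infty)$ and $s>0$.
\item For $F\in\cP_j$ and $k\ge j$, the operator $Q_\hbar(F)$ commutes with $p_k$. Moreover, $p_j\fA p_j=B_0(\cH_j)\simeq C^*(\sfG_j)$, and the closed union of these compressions is $C^*(\sfG_\infty)$.
\item $\fA$ is irreducible and contains no nonzero compact operator. In particular, it is not of type I.
\end{enumerate}
\end{thrm}

\begin{proof}
Take $\hbar=1$.

(1) Let $\mathfrak B\subset\fA$ be the C$^*$-algebra generated by these operators. Let $\mathcal M$ be the set of $T\in\Op_1(\cW)$ with $Te^{-sH}\in\mathfrak B$ for all $s>0$. By \eqref{eq:tau} and Lemma \ref{lem:bound}, for $T,T'\in\mathcal M$ and $u\in\cO$ we have, in norm,
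\[
TT'e^{-sH}=\lim_{r\downarrow0}(Te^{-rH})(T'e^{-sH}),\qquad
[H,u]e^{-sH}=-\frac{d}{dr}\Big|_{r=0^+}e^{-rH}ue^{-(s-r)H}.
\]
So $\mathcal M$ is an algebra containing $\cO$ and $[H,\cO]$. By Proposition \ref{prop:weyl}(3),
\[
[H,\pi(a_e)]=-\ii\ell_e\pi(a_e)\sum_\alpha\pi_\alpha(\hat E_e^\alpha-\tfrac\ii2\pi_\alpha).
\]
Taking $\pi$ faithful shows that $\hat E_e^\alpha\in\mathcal M$. Hence $\Op_1(w_k)\in\mathcal M$, and Lemma \ref{lem:approx} gives $\Op_1(w)\in\mathcal M$.

(2) Both $Q_1(F)$ and its adjoint preserve $\cO_k$, which proves the first claim. As $e^{-sH}p_j$ is compact, so is every $p_jQ_1(F)p_j$. Let $p$ be the projection onto the constants. For $u,u'\in\cO_j$, the operators $ue^{-sH}u'p_j$ converge in norm to $upu'p_j$ as $s\to\infty$. So the compression homomorphism $\overline{Q_1(\cP_j)}\to B_0(\cH_j)$ has dense range, and is therefore onto. The last claim is then \eqref{eq:ASvS}.

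(3) The strong closure of $\fA$ contains all $upu'$ with $u,u'\in\cO$, so $\fA$ is irreducible. If it contained a nonzero compact operator, it would contain $p$. Choose $F\in\cP_k$ with $\|Q_1(F)-p\|<\frac13$. Let $\chi$ be a fixed nontrivial irreducible character, evaluated on the holonomy of an edge $f$ that is new for $\Lambda_k$. Then $p\chi=0$, so $|\langle\chi,Q_1(F)\chi\rangle|<\frac13$. But $\ell_f$ can be taken arbitrarily small. By \eqref{eq:new}, $\langle\chi,Q_1(F)\chi\rangle$ then tends to $\langle1,Q_1(F)1\rangle$, whose modulus exceeds $\frac23$. This is a contradiction.
\end{proof}

\subsection{The Hamiltonian}
For a real potential $V\in C(K_\infty)$, put
\[
\alpha_t^\hbar(T)=e^{\ii t(H_\hbar+V)/\hbar}\,T\,e^{-\ii t(H_\hbar+V)/\hbar}.
\]
Absolutely convergent sums of Wilson loops, on arbitrarily many scales, are examples of such potentials. Finite sums lie in $\cO$.

\begin{thrm}\label{thm:dynamics}
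\begin{enumerate}[(1)]
\item $\alpha^\hbar$ is a point-norm continuous group of automorphisms of $\fA$.
\item Let $V\in\cO$. There is a continuous flow $\Phi$ on $X$ such that, for all $F,F'\in\cP$ and $t\in\mathbb R$,
\[
\lim_{\hbar\to0}\|\alpha_t^\hbar(Q_\hbar(F))-Q_\hbar(F')\|=\|F\circ\Phi_t-F'\|_\infty.
\]
Whenever $V\in\cO_j$, this flow preserves the points of level $j$ and induces the Hamiltonian flow of $h_j+V$ on $T^*K_j$.
\end{enumerate}
\end{thrm}

\noindent
The proof needs an estimate that is uniform in the graph. For $V\in\cO$, put
\[
\delta(we^{-sh})=\dot we^{-sh}+\{V,we^{-sh}\}.
\]
This maps $\cP$ to itself. If $V\in\cO_j$ and $F\in\cP_j$, then $\delta F\in\cP_j$ and $(\delta F)^j=\{h_j+V,F^j\}$, by the proof of Lemma \ref{lem:bracket}.

\begin{lem}\label{lem:analytic}
For each $T$ there is $r>0$ such that every $F\in\cP$ satisfies $|\delta^nF|\le c_F\,n!\,r^{-n}$ on $\{h+V<T\}$, for all $n$ and some constant $c_F$.
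\end{lem}

\begin{proof}
By Lemma \ref{lem:dense}, it suffices to treat points of level $j$ for all large $j$, with constants independent of $j$. Hamilton's equations on $T^*K_j$ are
\[
\dot a_f=\ell_fa_fE_f,\qquad\dot E_f^\alpha=-L_f^\alpha V.
\]
Solve them in the complexification of $G$, for complex times $|z|\le1$. Suppose that $|E_f-E_f(0)|\le1$ for all $f$ along the segment $[0,z]$. Then Gronwall's inequality gives, for any representation $\pi$,
\[
\|\pi(a_f(z))\|\le\exp\big(c_\pi\ell_f(|E_f(0)|+1)\big).
\]
For a fixed graph $\Lambda_i$ of total length $L$, we have
\[
\sum_{f\subset\Lambda_i}\ell_f(|E_f(0)|+1)\le L+\sqrt{2L(T+\|V\|_\infty)}.
\]
Choose $\Lambda_i$ with $V\in\cO_i$. Then $V$ is a matrix coefficient of a product of such $\pi(a_f)$, and $L_f^\alpha V$ is zero or is obtained by inserting one $\pi_\alpha$. So $|V|$ and all $|\dot E_f|$ are bounded by a constant $c\ge1$ that depends only on $T$ and $V$.

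By continuity, the supposition therefore persists for $|z|\le r:=1/(2c)$, and the solution is holomorphic on this disc. There $h_j$ is bounded, since $h_j+V$ is conserved. The same inequalities, for a graph on which $w$ is presented, bound $w^j$ independently of $j$. Now apply Cauchy's estimates to $F^j$ along the solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dynamics}]
(1) By \eqref{eq:Q}, the products $T\phi(H)$ with $T\in\fA$ and $\phi\in C_0(\mathbb R)$ span a dense subspace of $\fA$. So $e^{\ii tH}$ is a strictly continuous group of multipliers of $\fA$. The potential $V$ is a multiplier as well. The Dyson series shows that $e^{\ii t(H_\hbar+V)/\hbar}$ is a strictly continuous group of multipliers, which proves (1).

(2) By \eqref{eq:tau} and \eqref{eq:expansion},
\[
\tfrac\ii\hbar[H_\hbar+V,Q_\hbar(F)]=Q_\hbar(\delta F)+O(\hbar)
\]
on the core $\cO$. Integrating $N$ times gives
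\[
\alpha_t^\hbar(Q_\hbar F)=\sum_{n<N}\frac{t^n}{n!}Q_\hbar(\delta^nF)+\int_0^t\frac{(t-y)^{N-1}}{(N-1)!}\alpha_y^\hbar(Q_\hbar\delta^NF)\,dy+O(\hbar).
\]
For $\phi\in C_0(\mathbb R)$ we have $[\phi(H_\hbar+V)]=q(\phi(h+V))$. Indeed, this holds for resolvents at points with $|\operatorname{Im}z|>\|V\|_\infty$, by the Neumann series and $[V]q(F)=q(VF)$, and these resolvents generate $C_0(\mathbb R)$.

Let $\phi$ have compact support in $(-\infty,T)$. Multiply the expansion by $\phi(H_\hbar+V)$, which is fixed by $\alpha^\hbar$. As $\hbar\to0$, the upper limit of the norm of the remainder is at most $|t|^N\|\phi(h+V)\delta^NF\|_\infty/N!$. By Lemma \ref{lem:analytic}, this tends to $0$ as $N\to\infty$ if $|t|<r$. So the automorphisms $\bar\alpha_t$ of $\mathcal C$ induced by $(\alpha_t^\hbar)_\hbar$ satisfy
\begin{equation}\label{eq:series}
\bar\alpha_t\,q\big(F\phi(h+V)\big)=q\Big(\phi(h+V)\sum_n\frac{t^n}{n!}\delta^nF\Big)\qquad(|t|<r).
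\end{equation}

The functions $F\phi(h+V)$ span a dense subspace of $C_0(\{h+V<T\})$. The image of this ideal under $q$ is thus preserved by $\bar\alpha_t$ for $|t|<r$, hence for all $t$. As $T$ is arbitrary, $\bar\alpha$ induces a group of automorphisms of $C_0(X)$, which is point-norm continuous by \eqref{eq:series}. It therefore comes from a continuous flow $\Phi$, which conserves $h+V$.

At a point of level $j$, the series in \eqref{eq:series} for $F\in\cP_j$ is the Taylor series of $F^j$ along the flow of $h_j+V$. Take $F=e^{-h}$, $ue^{-h}$ and $E_e^\alpha e^{-h}$, with $u\in\cO_j$ and $e\in\Lambda_j^1$. This identifies $\Phi_t$ on points of level $j$ for $|t|<r$, and by iteration for all $t$. Finally, approximate $F\circ\Phi_t$ by elements of $\cP$ and use Theorem \ref{thm:sdq} to obtain the stated limit.
\end{proof}

\subsection{Gauge symmetries and reduction}
We now require that the graphs contain enough loops.

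\begin{ass}\label{ass:detour}
Given $e\in\Lambda_j^1$, $k\ge j$ and $\epsilon>0$, some finer graph contains a subpath $e'$ of $e$ of length at least $\ell_e-\epsilon$, together with a \emph{detour} from the end of $e'$ to its start. A detour is a nonempty path of length at most $2\ell_e$, with orientations ignored, whose edges are distinct and new for $\Lambda_k$.
\end{ass}

\noindent
This holds for all the examples after Assumption \ref{ass:cont} in dimension $d\ge2$. One goes round three sides of a thin rectangle adjacent to $e$, along lines of a sufficiently fine grid. Applying the assumption repeatedly gives any finite number of pairwise edge-disjoint detours.

A point of $T^*K_j$ satisfies the \emph{Gauss law} if it annihilates the tangent space to the gauge orbit. Let $Z\subset X$ be the set of points that, for some $j$, have level $j$ and satisfy the Gauss law in $T^*K_j$.

\begin{prop}\label{prop:gauss}
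Under Assumption \ref{ass:detour}, $Z$ is dense in $X$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:dense}, it suffices to approximate $(a,E,h_j(E))\in X_j$ by images of points of $Z$, for any $j$ and $(a,E)\in T^*K_j$. Fix $N$ and $\epsilon$. For each $e\in\Lambda_j^1$ choose $N$ subpaths with detours, all detours being edge-disjoint and contained in one graph $\Lambda_l$. Lift $(a,E)$ to $(b,E^0)\in T^*K_l$ by \eqref{eq:lift}. Change $b$ on one edge of each detour, so that each loop formed by a subpath and its detour has trivial holonomy.

For such a loop, the pull-back of a covector at $1\in G$ under the holonomy map satisfies the Gauss law, because conjugation fixes $1$. Choose this covector so that the pull-back equals $E^0/N$ on the subpath. It has norm $|E_e|/N$ on each edge of the detour. Let $E'$ be the sum of these pull-backs over all loops.

On each edge $f\subset e$ we have $E'_f=c_fE_f^0$ with $0\le c_f\le1$. Moreover, $c_f=1$ outside two end segments of total length at most $2\epsilon$. Hence
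\[
|E'_e-E_e|\le\frac{2\epsilon|E_e|}{\ell_e},\qquad
|h_l(E')-h_j(E)|\le\sum_{e\in\Lambda_j^1}\Big(\epsilon+\frac{\ell_e}N\Big)|E_e|^2.
\]
Lift $(b,E')$ to a point of level $l$, and let $\epsilon\to0$ and $N\to\infty$.
\end{proof}

\noindent
So the Gauss law does not survive weak limits: flux can return along many detours at almost no cost in energy. The closure of $\cG\backslash Z$, which is built from the Marsden--Weinstein quotients of the finite graphs, is the whole of $\cG\backslash X$. For $F\in\cP^\cG$, let $Q_\hbar^\red(F)$ be the restriction of $Q_\hbar(F)$ to $\cH^\cG$.

\begin{thrm}\label{thm:reduction}
Under Assumption \ref{ass:detour}, the maps $Q_\hbar^\red$ form a strict deformation quantization of $\cP^\cG\subset C_0(\cG\backslash X)$. For gauge-invariant $V$, Theorem \ref{thm:dynamics} holds for the reduced system, with the flow induced by $\Phi$.
\end{thrm}

\begin{proof}
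By Proposition \ref{prop:weyl}(4), each element of $\cP$ lies in a finite-dimensional $\cG$-submodule. Averaging shows that $\cP^\cG$ is dense in $C_0(\cG\backslash X)$, and that $Q_\hbar(\cP^\cG)$ is a dense subalgebra of $\fA^\cG$. Everything then passes to the restrictions, except for the lower bound on the norm and injectivity.

\emph{Lower bound.} Let $F\in\cP_j$ be invariant, and let $(a,E)\in T^*K_j$ satisfy the Gauss law. Give $K_j$ the invariant metric for which $h_j$ is the kinetic energy. The vector $v$ dual to $E$ is normal to the gauge orbit $O$ of $a$. For small $t>0$, the function $S=\operatorname{dist}(\cdot,O)^2/2t$ is smooth and invariant on a tubular neighbourhood of $O$ containing $\exp_a(tv)$. Its differential at that point is the image $x_t$ of $(a,E)$ under the geodesic flow.

Apply Lemma \ref{lem:wkb} with invariant amplitudes $\chi$ that concentrate on the orbit of $\exp_a(tv)$. The vectors $\chi e^{\ii S/\hbar}$ lie in $\cH^\cG$, and $F^j\circ dS$ is invariant. So $\liminf\|Q_\hbar^\red(F)\|\ge|F^j(x_t)|$. Let $t\to0$ and use Proposition \ref{prop:gauss} to get $\liminf\|Q_\hbar^\red(F)\|\ge\|F\|_\infty$.

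\emph{Injectivity.} A subpath of a new edge and its detour form a loop of new edges. The irreducible characters of its holonomy are invariant eigenvectors of $H$ with unbounded eigenvalues. Using them in \eqref{eq:new} separates the different $s$, as before. It remains to show that $w=0$ if $\Op_\hbar(w)$ annihilates $\cO^\cG$.

Let $w\in\cW_k$, and choose an irreducible representation $\rho_e$ for each $e\in\Lambda_k^1$. Choose subpaths $e'$ with edge-disjoint detours $\gamma_e$. Then $\Op_\hbar(w)$ annihilates $\prod_e\tr\rho_e(a_{e'}a_{\gamma_e})$. It does not act on the independent variables $a_{\gamma_e}$, so it annihilates every entry of $\bigotimes_e\rho_e(a_{e'})$. Evaluate at points where the omitted end segments have trivial holonomy, and let their lengths tend to $0$. By \eqref{eq:M}, $\Op_\hbar(w)$ annihilates every entry of $\bigotimes_e\rho_e(a_e)$. These entries span $\cO_k$, and $k$ can be taken arbitrarily large. So $w=0$ by Proposition \ref{prop:Op}.

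For invariant $V$, the dynamics commutes with $\cG$. It therefore restricts to the reduced algebra, and $\Phi$ descends to $\cG\backslash X$. The limit in Theorem \ref{thm:dynamics}(2) follows by approximating $F\circ\Phi_t$ in $\cP^\cG$.
\end{proof}

\subsection{Outlook}
When $G$ is a torus, the one-dimensional labels with imaginary $B$ and $C=0$ give the Weyl operators that appear in \cite{vN}. The algebra considered there is unital and differs from ours. The damping by $e^{-sH}$ is what allows us to treat both non-abelian groups, for which the $W_e^\hbar(\theta)$ are generally unbounded, and interactions.

The same damping restricts us to finite total electric energy and to bounded potentials. We have not treated the sum over all plaquettes of an infinite lattice, as in \cite{GR}, nor the renormalized magnetic energy as the lattice spacing tends to zero. We also make no claim about the thermal states asked for in \cite{ASvS}. The Weyl relations of Proposition \ref{prop:weyl} hold edge by edge, so a version with local energy cut-offs is a natural next step towards these questions.

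\end{document}
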